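\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\Al}{\mathscr{A}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Orbits of generic endomorphisms of $\P^n$ are eventually in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a generic endomorphism of $\P^n$ of degree $d\ge 3$ over a field
of any characteristic. We prove that, once finitely many points are removed
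from an infinite orbit of $f$, no hypersurface of any degree $D$ contains
$\binom{n+D}{n}$ of the remaining points. This is best possible. In these
degrees it sharpens Fakhruddin's theorem on the dynamical Mordell--Lang
conjecture and extends it to positive characteristic. When $d$ is large
compared with $n$ and $D$, we show that the maximal number of points of an
entire orbit on a hypersurface of degree $D$ is exactly $\binom{n+D}{n}+n-1$.
\end{abstract}

\maketitle

\section{Introduction}

This article asks how many points of one orbit of a generic endomorphism $f$
of $\P^n$, $n\ge2$, can lie on a hypersurface. Here $f$ is \emph{generic} if,
after a change of coordinates, the ratios of its coefficients are
algebraically independent over the prime field. Fakhruddin
\cite[Theorem 1.1]{Fak} proved that in characteristic zero this number is
finite, so that the dynamical Mordell--Lang conjecture holds for $f$. His
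argument uses reduction modulo primes and $p$-adic interpolation, and gives
no estimate.

Any $\binom{n+D}{n}-1$ points lie on a hypersurface of degree $D$. We say
that a subset of $\P^n$ is \emph{in general position} if, for every $D\ge1$,
no hypersurface of degree $D$ contains $\binom{n+D}{n}$ of its points. We
prove the following.

\begin{thm}\label{thm:main}
Let $f$ be a generic endomorphism of $\P^n_K$ of degree $d\ge3$, where $K$ is
an algebraically closed field of any characteristic. If $x\in\P^n(K)$ has an
infinite orbit, then there is an $m_0$ such that $\{f^m(x):m\ge m_0\}$ is in
general position.
\end{thm}

The point is that $m_0$ does not depend on $D$.

\begin{cor}
For every $D$, a hypersurface of degree $D$ contains at most
$\binom{n+D}{n}-1+m_0$ points of the orbit of $x$. In particular, all
infinite subsets of the orbit are Zariski dense.
\end{cor}

In characteristic zero the dynamical Mordell--Lang conjecture is also known
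for \'etale maps \cite{BGT} and for polynomial maps of the plane over
$\ov{\mathbb Q}$ \cite{Xie}; see \cite{YZ} for recent work on regular
polynomial maps, and \cite{GT} for uniform results on the companion problem
for preperiodic points. In positive characteristic its usual formulation is
false, and it has been proved, in the original or a corrected form, for
special classes of maps \cite{XY,Yang}. As far as we know, even the density
statement above is new there. The closest precedent for
Theorem~\ref{thm:main} is due to Silverman and Viray \cite{SV}. For the power
map in characteristic zero, and a point with multiplicatively independent
coordinates, they show that the orbit is in \emph{linear} general position
after a bounded number of points is removed.

As $x$ has $n$ coordinates, one can hope to put $n$ extra points of its orbit
on a hypersurface, but no more. This is what happens in large degree.

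\begin{thm}\label{thm:uniform}
Let $f$ be a generic endomorphism of $\P^n_K$ of degree
$d\ge(n+1)\bigl(\binom{n+D}{n}+n\bigr)$, in any characteristic. Then a
hypersurface of degree $D$ contains at most $\binom{n+D}{n}+n-1$ points of
any orbit of $f$, finite or infinite. The bound is attained.
\end{thm}

The statement one would most like is this upper bound for all $d\ge2$ and all
$D$. We do not prove it: our $m_0$ is not uniform in $x$, and our method does
not cover $d=2$.

To prove Theorem~\ref{thm:main} we let $f$ degenerate to a map
$z\mapsto h(z)Az$, with $A$ linear and $h$ a form of degree $d-1$. Such
boundary points are familiar in dimension one from work of DeMarco
\cite{DeM}. The limit of the orbit follows $A$ until it meets $\{h=0\}$,
where it may jump. Orbits of a generic linear map are in general position, so
it suffices to find one limit that eventually stops jumping and is not in a
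coordinate hyperplane. We do this in \S\ref{sec:main}, by showing that the
dimension of the set of possible jumps can be pushed up to $n$. To get this
started we need to know that the orbit does not keep returning to the base
point of a generic map on the resultant hypersurface. This is proved in
\S\ref{sec:base} by a monodromy argument. The use of monodromy goes back to
\cite{Fak}, and the idea of letting it relabel symbolic itineraries to
Blanchard, Devaney and Keen \cite{BDK}, but no result of these papers is
used. Theorem~\ref{thm:uniform} is proved in \S\ref{sec:uniform}.

\section{Preliminaries}

\subsection{}
Fix $n\ge2$ and $d\ge3$, and let $k$ be the algebraic closure of the prime
field in $K$. Let $V_e$ be the space of forms of degree $e$ in
$T_0,\dots,T_n$, let $\PP=\P(V_d^{n+1})$ and let $N=\dim\PP$. We may assume
that $f$ is a generic point of $\PP$ over $k$. The $F\in\PP$ having a
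\emph{base point}, that is, a point with $F(z)=0$, form the irreducible
resultant hypersurface $\R$.

Auxiliary points will have coordinates in an uncountable algebraically closed
field $\Omega\supset k$. A generic choice means a choice that is generic over
a field of definition of everything chosen before. A finite family of points
is \emph{independent} if it imposes independent conditions on $V_d$.

\begin{lem}\label{lem:indep}
Distinct points that can be divided into two linearly independent sets are
independent. In particular this holds for any four or fewer distinct points.
\end{lem}

\begin{proof}
Let the disjoint sets be $S',S''$, and let $s\in S'$. Some hyperplane contains
$S'\setminus\{s\}$ and misses $s$. If $S''$ is non-empty, there is $y\in S''$
such that $s$ is not in the span of $S''\setminus\{y\}$, so $S''$ is covered
by two hyperplanes missing $s$. Thus a cubic separates $s$ from the other
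points.
\end{proof}

\subsection{}
We view a point $y\in\P^n$ as a line in affine space. So $F(z)\in y$ means
that either $F$ maps $z$ to $y$ or $z$ is a base point. Let $\tau$ be a
finite tree with root $o$, and write $u^+$ for the parent of a vertex
$u\neq o$. Put
\[
\Gamma_\tau=\{(F,(x_u)_{u\in\tau}):F(x_u)\in x_{u^+}\text{ for }u\ne o\},
\qquad B_\tau=\Gamma_\tau\cap\{F(x_o)=0\}.
\]
When $\tau$ is a path with $m$ edges we write $\Gamma_m$ and $B_m$. Their
points are written $(F;x_0,\dots,x_m)$, with $F(x_j)\in x_{j+1}$, the root
being $x_m$.

Fix $A=\mathrm{diag}(\lambda_0,\dots,\lambda_n)$, with the $\lambda_i$
algebraically independent over $k$. Let $\T\subset\P^n$ be the complement of
the coordinate hyperplanes.

\begin{lem}\label{lem:vdm}
If $\alpha_1,\dots,\alpha_r$ are distinct monomials and $j_1,\dots,j_r$ are
distinct integers, then $\det(\alpha_i(\lambda)^{j_l})\ne0$. Hence the
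$A$-orbit of a point of $\T$ is in general position, and any infinite set of
points $A^jz$ is dense in the smallest coordinate subspace containing $z$.
\end{lem}

\begin{proof}
Order monomials lexicographically and arrange both lists increasingly. The
diagonal term of the determinant is then strictly larger than every other
term. For the consequences, take the monomials of a given degree that do not
vanish at the point.
\end{proof}

For $0\ne h\in V_{d-1}$, let $hA\in\PP$ be the map $z\mapsto h(z)Az$, and put
$H=\{h=0\}$. The \emph{hits} of a point of $\Gamma_\tau$ over $hA$ are the
$x_u$ that lie on $H$, regarded as a family indexed by vertices. If $x_u$ is
not a hit and $u\ne o$, then $x_{u^+}=Ax_u$.

\begin{lem}\label{lem:smooth}
Let $P\in\Gamma_\tau$ lie over $hA$.
\begin{enumerate}
\item If the hits other than the root are independent, then $\Gamma_\tau$ is
smooth of dimension $N+n$ at $P$.
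\item If the root is a hit and the hits are independent, then $B_\tau$ is
smooth of dimension $N-1$ at $P$. Any $g\in V_d^{n+1}$ with $g(x_o)=0$ and
$g(x_u)\in x_{u^+}$ for the other hits is the $F$-component of a tangent
vector.
\end{enumerate}
\end{lem}

\begin{proof}
If $u\neq o$ and $x_u$ is not a hit, the implicit function theorem expresses
$x_u$ in terms of $F$ and $x_{u^+}$. After these variables are eliminated, we
are left with $F$, the root and the other hits. Each of the latter gives $n$
equations $F(x_u)\in x_{u^+}$. Since $F(x_u)=0$ at $P$, their derivative in
the direction $\delta F=g$ is $g(x_u)$ modulo $x_{u^+}$. The $n+1$ further
equations of $B_\tau$ have derivative $g(x_o)$. These linear forms in $g$ are
linearly independent by hypothesis.
\end{proof}

\subsection{}
Given $x\in\P^n(K)$, let $\X_m\subset\Gamma_m$ be the closure over $k$ of
$(f;x,f(x),\dots,f^m(x))$, and put $\X_{-1}=\PP$. For $m\geq0$, $\X_m$ is
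irreducible of dimension $N+\delta$, where $\delta$ is the transcendence
degree of $k(f,x)$ over $k(f)$. The projections $\X_{m+1}\to\X_m$ are
surjective. For $P\in\X_m$ let
\[
Z(P)=\{z\in\P^n:(P,z)\in\X_{m+1}\}.
\]

\begin{lem}\label{lem:fibre}
Let $P\in\X_m\cap B_m$ lie over $hA$ and have independent hits. Let
$\Sigma\subset B_m$ be an irreducible subvariety through $P$ with
$\dim_P(\X_m\cap\Sigma)\le\dim\Sigma-e$. Then $\dim Z(P)\ge e+\delta$.
\end{lem}

\begin{proof}
Let $z\in Z(P)$. By Lemma~\ref{lem:smooth}, $\Gamma_{m+1}$ is smooth of
dimension $N+n$ at $(P,z)$. It contains $\Sigma\times\P^n$, so
$\X_{m+1}\cap(\Sigma\times\P^n)$ has dimension at least $\dim\Sigma+\delta$
at $(P,z)$. This intersection maps to $\X_m\cap\Sigma$, and its fibre over
$P$ is $Z(P)$.
\end{proof}

\begin{lem}\label{lem:crit}
If $Z(P)=\P^n$ for some $P\in\X_m$ lying over some $hA$, then
$\{f^j(x):j>m\}$ is in general position.
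\end{lem}

\begin{proof}
Take $z\in\P^n$ generic. Then $z\in\T$ and no $A^jz$ lies on $H$, so
$(P,z,Az,\dots,A^rz)\in\X_{m+1+r}$ for all $r$. The condition that the points
at $\binom{n+D}{n}$ given times after $m$ lie on a hypersurface of degree $D$
is the vanishing of a determinant. By Lemma~\ref{lem:vdm} this determinant is
non-zero at a point of $\X_{m+1+r}$ for large $r$, hence at its generic point.
\end{proof}

\section{Orbits through a base point}\label{sec:base}

\subsection{}
In this section $\delta=0$. Then $k(f,x)$ has finitely many valuations
\emph{above} $\R$, that is, extending the valuation of $k(f)$ defined by
$\R$. Under such a valuation $f$ reduces to the generic point of $\R$. We say
that the valuation has a \emph{visit} at time $j$ if $f^j(x)$ reduces to a
base point.

\begin{prop}\label{prop:visits}
If a valuation above $\R$ has infinitely many visits, then $x$ is
preperiodic.
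\end{prop}

The idea is that infinitely many visits force $x$ to be the point of a Cantor
set with a given itinerary. Monodromy then changes the itinerary in
infinitely many ways, unless it is eventually periodic.

\subsection{}\label{subsec:code}
Choose distinct $c_1,\dots,c_d\in k$ and put $q_i=\prod_j(T_i-c_jT_0)$. The
map $(0,q_1,\dots,q_n)\in\PP$ has a reduced set $\Al$ of $d^n$ base points,
all in the chart $T_0=1$, where we now work. Let $(\OO,\mm)$ be the completed
local ring of $\PP$ at this map, and let $F=(F_0,\dots,F_n)$ be the universal
map. Thus $k(f)\subset\operatorname{Frac}\OO$, and the coefficients of $F_0$
lie in $\mm$.

For $y\in\OO^n$, the subscheme $F(z)\in y$ of $\P^n_\OO$ is defined by
$F_i(z)=y_iF_0(z)$, $1\le i\le n$, and has special fibre $\Al$. By Hensel's
lemma it is a disjoint union of sections $\psi_a(y)$, $a\in\Al$. Subtracting
the equations for $z=\psi_a(y)$ and $z'=\psi_a(y')$ gives
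\begin{equation}\label{eq:contr}
J\cdot(z-z')=F_0(z')\,(y-y'),
\end{equation}
where the matrix $J$ of divided differences is invertible. So the $\psi_a$
are $\mm$-adic contractions. Each sequence
$\omega=(\omega_0,\omega_1,\dots)\in\Al^{\mathbb N}$ therefore determines a
point $x_\omega\in\OO^n$ with $x_\omega=\psi_{\omega_0}(x_{\sigma\omega})$,
where $\sigma$ is the shift.

Put $b_a=\psi_a(0)$ and $t_a=F_0(b_a)$. Modulo $\mm^2$, $t_a$ is evaluation of
$F_0$ at $a$, so the $t_a$ are pairwise non-associate primes. By
\eqref{eq:contr}, for every $y$ we have $\psi_a(y)\equiv b_a \pmod{t_a}$, and
$F_0(\psi_a(y))$ is $t_a$ times a unit. In particular $F$ maps $x_\omega$ to
$x_{\sigma\omega}$, and distinct sequences give distinct points.

Modulo $t_a$, the map $F$ has the single base point $b_a$. As $\OO$ is flat
over $\PP$, the $t_a$-adic valuation restricts on $k(f)$ to the valuation of
$\R$. We conclude that, for the generic point of $\R$, the chains
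$(x_0,\dots,x_l)$ with $F(x_j)\in x_{j+1}$ that end at the base point are
labelled by the words of length $l$ in $\Al$. The letter $a$ marks the times
$j<l$ at which $x_j$ is the base point.

\subsection{}
Call a point of $B_\tau$ \emph{proper} if no $x_u$ with $u\ne o$ is a base
point, and vertices with the same parent carry distinct points. Over the
generic point of $\R$, proper points correspond to labellings of the vertices
$u\neq o$ by $\Al\setminus\{a\}$ in which siblings have distinct labels.

\begin{lem}\label{lem:trans}
Let $\tau$ be the union of at most two paths starting at the root. Then the
proper points of $B_\tau$ over the generic point of $\R$ are all conjugate
over $k(\R)$.
\end{lem}

\begin{proof}
If $\tau$ is not a path, let $w$ be the first vertex of the second path that
is not on the first. If $\tau$ is a path, all mention of $w$ is to be
omitted. A \emph{standard} point of $B_\tau$ is a point over some $hA$ such
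that $x_o$ and $x_w$ are distinct points of $H$, and $x_u=A^{-1}x_{u^+}$ for
all other $u$. As $h$ varies, the standard points form an irreducible family.
Its generic member has no hits besides $x_o$ and $x_w$, so by
Lemma~\ref{lem:smooth} it lies on a unique component $C_\tau$ of $B_\tau$, of
dimension $N-1$. We claim that every proper point over the generic point of
$\R$ is a generic point of $C_\tau$. This implies the lemma.

If $\tau=\{o\}$, then $B_\tau$ is a projective bundle over $\P^n$ and the
claim is clear. We build the first path and then the second, one vertex at a
time. Let $\tau'$ be obtained from $\tau$ by adding a leaf $u$. Let $\xi'$ be
a proper point of $B_{\tau'}$ over the generic point of $\R$, and let $C$ be
its closure, of dimension $N-1$. By induction, $\xi'$ lies over the generic
point of $C_\tau$.

Take a generic standard point $\xi_0$ of $B_\tau$, with coordinates $x_v$.
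Take $g$ generic subject to $g(x_o)=0$ and, if $w\in\tau$, to
$g(x_w)\in x_{w^+}$. By Lemma~\ref{lem:smooth} there is a formal arc through
$\xi_0$ on which $F=hA+tg_t$ with $g_0=g$, and whose generic point is generic
in $C_\tau$ over $k$. Lift the arc to $C$ after a finite extension. We obtain
a limit point $(\xi_0,z)\in C$. Put $y=x_{u^+}$, and note that
$A^{-1}y\notin H$.

Suppose that $z\notin H$. Then $z=A^{-1}y$. If $u=w$, the sibling of $u$ has
the same limit, and the implicit function theorem makes the two points equal
along the arc. This contradicts properness. So $u\ne w$, the limit is a
generic standard point, and $C=C_{\tau'}$.

Suppose now that $z\in H$, so that $Az\ne y$. For $z'$ near $z$, we write the
condition $F(z')\in y(t)$ in a basis of the quotient by $y(t)$ whose first
vector is $Az'$. After division of the last $n-1$ equations by $t$, it
reduces at $t=0$ to
\begin{equation}\label{eq:lim}
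h(z')=0,\qquad g(z')\equiv0 \pmod{Az',\,y}.
\end{equation}
At $z'=x_o$ this system has invertible Jacobian, because $H$ is smooth there
and the derivative of $g$ is generic. So the base point is the only solution
along the arc that tends to $x_o$, and $z\ne x_o$ by properness. If
$w\in\tau$, then $y$ is in the $A$-orbit of $x_w$, while $g(x_w)$ spans the
point $x_{w^+}$ of the $A$-orbit of $x_o$. As $x_o,x_w$ is a generic pair of
points of $H$, the point $x_{w^+}$ is not on the line through $Ax_w$ and $y$.
Hence $x_w$ does not satisfy \eqref{eq:lim}, and $z\ne x_w$.

Thus $(\xi_0,z)$ has at most three hits, all distinct, and it is a smooth
point of $B_{\tau'}$. It follows that $C$ contains the irreducible family of
all pairs consisting of a standard point of $B_\tau$ and a further point of
$H$. If $u=w$, these are the standard points of $B_{\tau'}$ and we are done.
If $u\neq w$, choose $x_o$ and $x_w$ generic in $\P^n$, and define the other
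$x_v$, $v\in\tau'$, as for a standard point. No three of these points are
collinear, and $d-1\ge2$. So there is an $h$ vanishing at $x_o$, $x_w$ and
$x_u$ and at none of the others. The resulting point lies on both $C$ and
$C_{\tau'}$, and it is a smooth point of $B_{\tau'}$. Hence $C=C_{\tau'}$.
\end{proof}

\subsection{}

\begin{proof}[Proof of Proposition~\ref{prop:visits}]
Let $\W$ be the set of $\omega$ for which $x_\omega$ is conjugate to $x$ over
$k(f)$. It is finite. Fix $a\in\Al$ and extend the $t_a$-adic valuation to a
valuation $v$ of an algebraic closure of $\operatorname{Frac}\OO$. Every
valuation of $k(f,x)$ above $\R$ is induced by an embedding in this field.

Suppose that a conjugate $x'$ of $x$ has infinitely many visits for $v$. By
\S\ref{subsec:code}, the reductions of its iterates are labelled by a
sequence $\omega$, with $\omega_j=a$ exactly at the visits. The iterates of
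$x_\omega$ have the same reductions. So \eqref{eq:contr} applies to the two
orbits, with $J$ invertible over the valuation ring. It shows that the
valuation of their difference does not decrease when we go back one step, and
grows by $v(t_a)$ at each visit. Hence $x'=x_\omega$. Thus $\W$ contains a
sequence, and it suffices to show that some $\omega\in\W$ is eventually
periodic.

For $\omega\in\W$ and a letter $a$, which occurs infinitely often as some
letter must, call the words between consecutive occurrences of $a$ the
\emph{$a$-stretches} of $\omega$. Every automorphism of $\ov{k(\R)}$ over
$k(\R)$ comes from an automorphism of $\ov{k(f)}$ over $k(f)$ that preserves
$v$. By the previous paragraph, the latter sends $x_\omega$ to a point
$x_{\omega'}$ with $\omega'\in\W$. The sequence $\omega'$ has $a$ in the same
places as $\omega$, and its stretches are the images of those of $\omega$.
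Read backwards, one or two stretches form a tree as in
Lemma~\ref{lem:trans}. We may therefore relabel this tree arbitrarily, with
letters other than $a$ and keeping siblings distinct, without leaving $\W$.

In particular, a stretch of length $l$ gives $(d^n-1)^l$ elements of $\W$. So
only finitely many stretches occur. Choose $\omega\in\W$, a letter $a$ and an
$a$-stretch $s$ that occurs infinitely often in $\omega$, with the length $l$
of $s$ as large as possible. If $s$ is eventually always followed by the
stretch $s$, then $\omega$ is eventually periodic.

Otherwise $sas'a$ occurs infinitely often for some stretch $s'\ne s$, of
length at most $l$; in particular $l\geq1$. Choose three distinct letters
$c,\beta,\gamma$ other than $a$. Relabel $s$ as $c\beta^{l-1}$, and give the
label $\gamma$ to the vertices of $s'$ not shared with $s$. The new word
$s'a$ begins with $\beta$, $\gamma$ or $a$. So in the new sequence the word
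$c\beta^{l-1}a$ occurs infinitely often followed by a letter other than $c$.
This sequence has infinitely many $c$-stretches of length greater than $l$,
and one of them recurs infinitely often. This contradicts the choice of $l$.
\end{proof}

\section{General position of orbits}\label{sec:main}

\subsection{}
By Lemma~\ref{lem:crit}, we need a point $P$ with $Z(P)=\P^n$. We shall extend
a limit orbit in $n$ steps. Each step adds at most two hits and raises by one
the integer $e$ in Lemma~\ref{lem:fibre}. The main care goes into keeping the
hits independent.

The \emph{first hit} of $z\in\P^n$ is the first point of $z,Az,A^2z,\dots$ on
$H$, if there is one. We write $h=\sum h_\alpha\alpha$ as a sum of monomials.

\begin{lem}\label{lem:div}
Let $W\subset\P(V_{d-1})\times\P^n$ be an irreducible closed subvariety.
Suppose that none of the sections $s_r=h(A^rz)$, $r\ge0$, vanishes
identically on $W$, and that their zero loci have altogether finitely many
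irreducible components. Then the sections $h_\alpha\alpha(z)$ span a
one-dimensional space on $W$.
\end{lem}

\begin{proof}
On the normalisation of $W$, the divisors of the $s_r$ have the same degree
and are supported on a fixed finite set of prime divisors. So infinitely many
of them coincide, and the corresponding $s_r$ are proportional. As
$s_r=\sum\alpha(\lambda)^rh_\alpha\alpha(z)$, Lemma~\ref{lem:vdm} shows that
any infinite set of the $s_r$ spans all the $h_\alpha\alpha(z)$.
\end{proof}

\subsection{}\label{subsec:h}
Let $\Lambda$ be either $V_{d-1}$ or the space of forms in $V_{d-1}$ that
vanish at one coordinate point $p$. Until the end of \S\ref{subsec:ind}, $h$
is a generic element of $\Lambda$. Then $H$ is irreducible and is not a
hyperplane, the hypersurfaces $A^rH$ are pairwise distinct, and $H$ meets
each coordinate line in $d-1\ge2$ distinct points.

\begin{lem}\label{lem:curve}
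Let $S\subset H$ be a finite set with at most one point outside $\T$. Every
irreducible curve $C\subset\P^n$ contains a point whose first hit exists and
is not in $S$.
\end{lem}

\begin{proof}
If some $h(A^rz)$ vanishes on $C$, a generic point of $C$ will do, so assume
not. Choose a coordinate $T_j$ that does not vanish on $C$, and that vanishes
at $p$ if $\Lambda\neq V_{d-1}$. The monomials $T_j^{d-2}T_i$, $0\le i\le n$,
all occur in $h$, and they are not all proportional on $C$. By
Lemma~\ref{lem:div}, applied to $\{h\}\times C$, infinitely many points of $C$
have a first hit.

If all these first hits lie in $S$, then $C$ contains infinitely many points
$A^{-r}s$ for some $s\in S$. By Lemma~\ref{lem:vdm}, $C$ is then a coordinate
line. But such a line meets $H$ in at least two points outside $\T$, and one
of these is not in $S$.
\end{proof}

For $L\ge1$ put $Q_L=H\cap A^{-L}H$. Call $a\in Q_L$ \emph{simple} if
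$a\in\T$ and $A^ia\notin H$ for all integers $i\ne0,L$.

\begin{lem}\label{lem:Q}
If $n\ge3$, then $Q_L$ is not contained in a hyperplane, and a generic point
of each of its components is simple. If $n=2$, then $Q_L$ has at least three
simple points.
\end{lem}

\begin{proof}
If $z$ is not a coordinate point, then by Lemma~\ref{lem:vdm} any two of the
conditions $h(A^iz)=0$ are linearly independent on $\Lambda$. If $z\in\T$, so
are any three. Counting dimensions, we see that the non-simple points of
$Q_L$, except possibly $p$, lie in countably many subvarieties of dimension
at most $n-3$.

It remains to show that $Q_L$ spans $\P^n$ if $n\geq3$, and has at least four
points if $n=2$. As $Q_L$ is a complete intersection, it is enough to check
this for one specialisation of $h$ for which $Q_L$ still has codimension two.
We may assume $p=[1:0:\dots:0]$, and take $h=\ell_1\ell_2^{d-2}$, where
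$\ell_1,\ell_2$ are linear forms, generic subject to $\ell_1(p)=0$. Then $Q_L$
is the union of the four linear spaces $\ell_i=\ell_j\circ A^L=0$. If $n\ge3$,
the forms $\ell_1,\ell_2,\ell_1\circ A^L,\ell_2\circ A^L$ are linearly
independent, as the example $\ell_1=T_1+T_2$, $\ell_2=T_0+T_3$ shows; so these
spaces span $\P^n$. If $n=2$, no three of the four lines are concurrent, so
the four points are distinct.
\end{proof}

\subsection{}\label{subsec:ind}

\begin{defn}
A point $P\in\X_m\cap B_m$ over $hA$ \emph{has defect} $e$ if there is an
irreducible subvariety $\Sigma\ni P$ of the fibre of $B_m$ over $hA$ with
$\dim_P(\X_m\cap\Sigma)\le\dim\Sigma-e$. By convention the point
$hA\in\X_{-1}$ has defect $0$, with $\Sigma=\{hA\}$, and has no hits.
\end{defn}

Write $P[z,r]=(P,z,Az,\dots,A^rz)$. If $z\in Z(P)$ and $A^rz$ is the first hit
of $z$, then $P[z,r]\in\X_{m+1+r}$.

\begin{lem}\label{lem:defect}
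Suppose that $P$ has defect $e$, that $P[z,r]\in\X_{m+1+r}$ and that
$A^rz\in H$. Then $P[z,r]$ has defect $e$. If $A^{-r}H\not\subset Z(P)$, it
has defect $e+1$.
\end{lem}

\begin{proof}
Let $\Sigma'=\{P_1[z_1,r]:P_1\in\Sigma,\ A^rz_1\in H\}\cong\Sigma\times H$.
The intersection $\X_{m+1+r}\cap\Sigma'$ maps to $\X_m\cap\Sigma$, and its
fibre over $P$ embeds in $Z(P)\cap A^{-r}H$. This set has dimension at most
$n-1$, and at most $n-2$ in the second case.
\end{proof}

\begin{prop}\label{prop:free}
Suppose that some point of $Z(hA)$ has a first hit. If $\delta=0$, suppose
also that no valuation above $\R$ has a visit. Then $Z(P)=\P^n$ for some $m$
and some $P\in\X_m$ over $hA$.
\end{prop}

\begin{proof}
Assume not. Then for every $P$ over $hA$ the set
\[
\LL(P)=\{r\ge0:A^{-r}H\subset Z(P)\}
\]
is finite. For $e=1,\dots,n$ we construct a point of defect $e$ whose hits are
distinct and form a set $S$ with the following properties:
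\begin{enumerate}
\item $S$ is the disjoint union of linearly independent sets $S'$ and $S''$;
\item if $e<n$, then $|S'|\le e+1$ and $|S''|\le e-1$;
\item if $e=1$, then at most one point of $S$ is outside $\T$.
\end{enumerate}
For $e=n$, Lemmas~\ref{lem:indep} and~\ref{lem:fibre} then give a
contradiction.

Let $P$ be the point constructed for some $e<n$, starting with $P=hA$ and
$S=\emptyset$ for $e=0$. We extend $P$ so that the new hits are a point $b$
and possibly an earlier point $a\in\T$. They will be distinct from each other
and from the points of $S$. If $e=0$ we put them in $S'$. If $e=1$ and $n=2$,
there are at most four hits in all and (1) is automatic. In the remaining
cases we ensure that $a\notin\operatorname{span}S'$ and
$b\notin\operatorname{span}S''$, and we add $a$ to $S'$ and $b$ to $S''$.

\smallskip
\emph{Case 1: $\LL(P)$ is empty.} We choose $z\in Z(P)$ with first hit
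$b=A^rz$ outside $S$ and outside the span of $S''$. For $e=0$ this is possible
by hypothesis. For $e\ge1$, Lemma~\ref{lem:fibre} gives $\dim Z(P)\ge e$. If
$e=1$, then $S''$ is empty and we apply Lemma~\ref{lem:curve}. If $e\ge2$,
then $Z(P)\cap H$ has dimension at least $e-1\geq1$, while the span of $S''$
has dimension at most $e-2$, so we can take $r=0$. By
Lemma~\ref{lem:defect}, $P[z,r]$ has defect $e+1$.

\smallskip
If $\LL(P)$ is not empty, let $l$ be its largest element. Take $a\in H$
generic and put $P'=P[A^{-l}a,l]$. This point has defect $e$, and its only new
hit is $a$. Since $|S'|\le n$, the point $a$ is outside the span of $S'$. So
the hits of $P'$ are independent.

\smallskip
\emph{Case 2: $\LL(P')$ is empty.} We apply the argument of Case 1 to $P'$,
with $S\cup\{a\}$ in place of $S$. For $e\ge1$ nothing changes. For $e=0$ we
use Lemma~\ref{lem:curve}, and must check that $\dim Z(P')\ge1$.

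If $\delta>0$, this follows from Lemma~\ref{lem:fibre}. If $\delta=0$, let
$\Sigma$ be the component of $B_l$ through $P'$. As $P'$ is a standard point,
$\Sigma$ is the component $C_\tau$ in the proof of Lemma~\ref{lem:trans}; it
has dimension $N-1$ and dominates $\R$. If $\Sigma$ were contained in $\X_l$,
it would be a prime divisor there, and would give a valuation above $\R$ with
a visit at time $l$. Hence $\dim(\X_l\cap\Sigma)\le\dim\Sigma-1$, and
Lemma~\ref{lem:fibre} applies.

\smallskip
\emph{Case 3: $\LL(P')$ contains some $l'$.} Then
$P[A^{-l}a,l][A^{-l'}b,l']$ lies in the relevant $\X_{m'}$ for a generic pair
$(a,b)\in H\times H$, hence for every pair. Put $L=l'+1$. We now specialise to
$a\in Q_L$ and $b=A^La$. The two linear segments join up, and the point
becomes
\[
P''=P[A^{-l}a,\,l+L].
\]
By the maximality of $l$ we have $l+L\notin\LL(P)$. So $P''$ has defect $e+1$,
by Lemma~\ref{lem:defect}. If $a$ is simple, the only new hits are $a$ and
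$b$, and they are distinct.

It remains to choose $a$, using Lemma~\ref{lem:Q}. If $n\ge3$, take a generic
point of a component of $Q_L$ not contained in the span of $S'$. Then $a$ and
$b$ each move in dimension $n-2\geq1$, so they are not in $S$; and $b$ is not
in the span of $S''$, which has dimension at most $n-3$. If $n=2$, then
$|S|\le2$, and distinct simple points lie in distinct $A$-orbits. So one of
the three simple points has $a,b\notin S$.
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may replace $x$ by any of its iterates. If $\delta=0$,
Proposition~\ref{prop:visits} allows us to assume that no valuation above
$\R$ has a visit. By Lemma~\ref{lem:crit} it suffices to find a point $P$,
over any map of the form $hA$, with $Z(P)=\P^n$.

Let $h\in V_{d-1}$ be generic. If some point of $Z(hA)$ has a first hit, we
are done by Proposition~\ref{prop:free}. Otherwise $Z(hA)$ is finite, since
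every curve meets $H$. Choose $z\in Z(hA)$.

Suppose that $z$ is a coordinate point $p$. As $h$ is generic,
$p\in Z(h'A)$ for every $h'$. We take $h'$ generic among the forms vanishing
at $p$, and apply Proposition~\ref{prop:free} again.

Suppose that $z$ has two non-zero coordinates, say $T_0$ and $T_1$. Let $W$ be
a component through $(h,z)$ of
\[
Y=\{(h',z')\in\P(V_{d-1})\times\P^n:(h'A;z')\in\X_0\}.
\]
It dominates $\P(V_{d-1})$ and has the same dimension, and no $s_r$ vanishes
identically on it. Let $\alpha,\beta,\gamma$ be the monomials $T_0^{d-1}$,
$T_0^{d-2}T_1$, $T_0^{d-3}T_1^2$. If the corresponding three sections in
Lemma~\ref{lem:div} were proportional, then $h_\alpha h_\gamma/h_\beta^2$
would be constant on $W$, which it is not. So the zero loci of the $s_r$
contain infinitely many prime divisors of $W$. Choose one that lies in no
other component of $Y$. Let $(h',z')$ be a generic point of it, and let $r$ be
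minimal with $h'(A^rz')=0$.

The point $P=(h'A;z',\dots,A^rz')\in\X_r$ has a single hit. It lies on
\[
\Sigma=\{(h''A;z'',Az'',\dots,A^rz''):h''(A^rz'')=0\}\subset B_r,
\]
which is irreducible of dimension $\dim W+n-1$. Near $P$, the intersection
$\X_r\cap\Sigma$ embeds in $W\cap\{s_r=0\}$, which has dimension $\dim W-1$.
Lemma~\ref{lem:fibre}, with $e=n$, gives $Z(P)=\P^n$.
\end{proof}

\begin{rem}
The theorem gives better bounds in higher codimension. Let $Y\subset\P^n_K$ be
a subvariety contained in a hypersurface of degree $D$, and let $H_Y$ be its
Hilbert function. Then $Y$ contains at most $H_Y(D)+m_0$ points of the orbit.
\end{rem}

\section{The uniform bound in large degree}\label{sec:uniform}

\subsection{}
Theorem~\ref{thm:uniform} comes from the following statement, which says that
a few points of an orbit satisfy at most $n$ independent algebraic relations
over $k$. Its proof makes all of them base points at once.

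\begin{prop}\label{prop:trdeg}
Let $y_1,\dots,y_R$ be distinct points of one orbit of $f$, and suppose that
$d\ge(n+1)R$. Then $\kappa=k(y_1,\dots,y_R)$ has transcendence degree at least
$n(R-1)$ over $k$.
\end{prop}

\begin{proof}
Suppose that the transcendence degree is $\zeta<n(R-1)$. Let $I\subset V_d$ be
the space of forms vanishing at the $y_i$. It has codimension $R$, so
$\Pi=\P(I^{n+1})$ has codimension $(n+1)R$ in $\PP$; also $\dim\Pi\ge\zeta$.

Call $F$ \emph{bad} if $\{z:F(z)\in y\}$ is infinite for some $y\in\P^n$. This
is a closed condition. If $F$ is not bad, the fibre of $\Gamma_m$ over $F$ has
dimension at most $n$, since its projection to $x_m$ is finite. For fixed $y$,
the set in question is the zero locus of $n$ elements $G_1,\dots,G_n$ of $I$,
the components of $F$ modulo $y$. If it is infinite, then for some $i$ the
forms $G_1,\dots,G_{i-1}$ meet properly and $G_i$ vanishes on a
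positive-dimensional component of their zero locus. This imposes at least
$d+1-R$ conditions on $G_i\in I$. Letting $y$ vary, we find that the bad locus
has codimension at least $d+1-R-n>\zeta$ in $\Pi$.

Write $y_i=f^{m_i}(x)$ and take $m>\max m_i$. Let $Y\subset\Gamma_m$ be the
closure over $\ov\kappa$ of $(f;x,\dots,f^m(x))$. Its image in $\PP$ has
codimension at most $\zeta$. So this image meets $\Pi$ in a non-empty set of
codimension at most $\zeta$ in $\Pi$, which contains some $F$ that is not bad.
Choose a point of $Y$ over $F$.

On $Y$ we have $x_{m_i}=y_i$, so locally $F(y_i)$ is a scalar multiple
$\mu_i$ of a vector representing $x_{m_i+1}$. The preimage of $\Pi$ in $Y$ is
therefore defined by the $R$ equations $\mu_i=0$, and has dimension at least
$N-\zeta-R$ at our point. Its fibres over $\Pi$ near this point have dimension
at most $n$. Hence
\[
N-\zeta-R\le N-(n+1)R+n.
\]
This gives $\zeta\ge n(R-1)$, a contradiction.
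\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Put $M=\binom{n+D}{n}$. Let $\Delta_R\subset(\P^n)^R$ be the variety of
$R$-tuples lying on a common hypersurface of degree $D$. It is defined over
$k$ and has dimension at most $M-1+(n-1)R$. For $R=M+n$ this number is
$n(R-1)-1$. By Proposition~\ref{prop:trdeg}, $M+n$ distinct points of an orbit
cannot lie on such a hypersurface.

Now let $R=M+n-1$. Then $\Delta_R$ is the locus where an $R\times M$ matrix
has rank less than $M$, so its components have codimension at most $n$. Choose
a smooth point $y=(y_1,\dots,y_R)$ of the reduced variety $\Delta_R$ with
distinct coordinates. A general $n$-dimensional subspace of
$\bigoplus_jT_{y_j}\P^n$ is transverse to $\Delta_R$. Such a subspace has the
form $\{(v,L_1v,L_2L_1v,\dots)\}$ for isomorphisms
$L_j:T_{y_j}\P^n\to T_{y_{j+1}}\P^n$.

As $d\ge2R$, there is an $F\in\PP$ that is defined at $y_j$ and maps it to
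$y_{j+1}$ with derivative $L_j$, for each $j<R$. The map
$z\mapsto(z,F(z),\dots,F^{R-1}(z))$ is then transverse to $\Delta_R$ at $y_1$.
So the preimage of $\Delta_R$ in $\PP\times\P^n$ is smooth over $\PP$ at
$(F,y_1)$, and every neighbourhood of this point in it dominates $\PP$. Hence
there is an $x\in\P^n(K)$ such that $x,f(x),\dots,f^{R-1}(x)$ are distinct and
lie on a hypersurface of degree $D$.
\end{proof}

\end{document}
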